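# Minimum Assumptions for Assume-Guarantee Verification of Probabilistic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a counterexample-guided algorithm that checks, in assume-guarantee style, whether a composition $L_1\parallel L_2$ of Labeled Probabilistic Transition Systems is simulated by a specification. When it is, the algorithm returns an assumption with the least possible number of states. It makes at most $|S_1|-1$ refinements, where $S_i$ is the state set of $L_i$. A polynomial-time variant gives up minimality and improves the bound $|S_2|-1$ of Komuravelli, Păsăreanu and Clarke to $\min\{|S_1|,|S_2|\}-1$. Both variants handle strong, strong probabilistic and weak probabilistic simulation. We also prove that the bound $|S_1|-1$ is exactly optimal for minimum assumptions, and that minimality cannot be had in polynomial time unless $\mathsf P=\mathsf{NP}$. In fact it is NP-hard to save a single state of $L_2$, even when an assumption with $|S_2|^\varepsilon$ states exists.

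## 1 Introduction

Randomized protocols and systems with unreliable parts are usually built from communicating components. Verifying such a system directly means exploring the product of the components' state spaces, which quickly becomes too large. Assume-guarantee reasoning avoids the product by replacing a component with a smaller description of it. For two components the basic rule is

$$\frac{1:\ L_1\parallel A\trianglelefteq P\qquad\quad 2:\ L_2\trianglelefteq A}{L_1\parallel L_2\trianglelefteq P}\qquad(\text{ASym})$$

The components $L_1,L_2$, the specification $P$ and the assumption $A$ are *Labeled Probabilistic Transition Systems* (LPTSes), and $\trianglelefteq$ is a simulation relation of Segala and Lynch [16]. The rule is useful to the extent that $A$ is small.

Komuravelli, Păsăreanu and Clarke [11] automated the rule for strong simulation. Their algorithm, AGAR, keeps $A$ as a quotient of $L_2$ and splits its states in response to counterexamples to premise 1. Their main theorem states that AGAR is correct and stops after at most $|S_2|-1$ refinements. To our knowledge this bound has not been improved. It depends on the very component that one hopes to abstract away, and it does not relate the final assumption to a smallest one. Their companion paper [12] aims at smallest assumptions but obtains only a semi-algorithm. Weak simulation, and assumptions over smaller alphabets, are left as future work in [11].

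Our main result (Theorem 4) is a refinement loop that learns from the $L_1$ side of each counterexample. It works for strong, strong probabilistic and weak probabilistic simulation, and it has two versions.

- The first returns an assumption with the *minimum* number of states, over all LPTSes and all admissible alphabets, after at most $|S_1|-1$ refinements. It runs in polynomial time with an NP oracle. The assumptions of AGAR can be exponentially larger (Lemma 5).
- The second runs in polynomial time and makes at most $\min\{|S_1|,|S_2|\}-1$ refinements. Its assumptions have at most $\min\{|S_2|,2^{|S_1||S_P|}\}$ states.

One would most like a single algorithm with all of these properties. Section 6 rules this out. Every refinement strategy that keeps its assumptions minimum needs $|S_1|-1$ refinements in the worst case, even for a fixed $L_2$ with three states (Theorem 5). It is also NP-hard to distinguish instances with an assumption of $|S_2|^\varepsilon$ states from instances with no assumption smaller than $L_2$ (Theorem 6).

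Along the way we extend tree counterexamples to the two coarser relations (Section 3). For strong simulation with polynomially bounded denominators, we decide conformance and find a counterexample in time $O(m^{2+\varepsilon})$. The algorithm of Zhang et al. [18] takes time $O(m^2n)$. Here $m$ is the size of the systems and $n$ is their number of states.

**Other Related Work.** Assume-guarantee abstraction refinement originates in the non-probabilistic setting [8], where minimum assumptions have been computed as separating automata [6,9]. Alternating between synthesis from partial information and a full check is the pattern of [9] and of counterexample-guided synthesis [17], and we follow it. Identifying states that a given context cannot distinguish goes back to [1,14].

For probabilistic systems, there are compositional frameworks for quantitative properties [7,13] and for qualitative ones [5]. The rule of [11] was recently lifted to parametric models [15]. It is shown in [12] that a learner which sees only tree samples, and always conjectures a minimum-state model, need not converge. Our algorithm escapes this because it also reads the transitions of $L_1$ at the states that a counterexample visits.

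## 2 Preliminaries

**Labeled Probabilistic Transition Systems.** Let $\mathit{Dist}(S)$ be the set of distributions on a finite set $S$. We write $\delta_s$ for a Dirac distribution, $\mathit{Supp}(\mu)$ for the support of $\mu$, and $\mu\otimes\nu$ for a product distribution. The silent label $\iota$ belongs to no alphabet.

**Definition 1 (LPTS).** An LPTS $L=\langle S_L,s_L^0,\alpha_L,\tau_L\rangle$ has a finite state set, a start state, a finite alphabet, and a finite set of transitions $\tau_L\subseteq S_L\times(\alpha_L\cup\{\iota\})\times\mathit{Dist}(S_L)$ with rational probabilities.

For $L_i$ we use the subscript $i$. We write $s\xrightarrow{a}\mu$ for a transition and abbreviate $s\xrightarrow{a}\delta_t$ to $s\xrightarrow{a}t$. A state *enables* $a$ if it has a transition on $a$.

The composition $L_1\parallel L_2$ has states $S_1\times S_2$, start state $(s_1^0,s_2^0)$ and alphabet $\alpha_1\cup\alpha_2$. On a label in $\alpha_1\cap\alpha_2$ both components move, and the target is the product of their targets. On any other label one component moves while the other stays.

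**Simulation.** For a relation $R$, write $\mu\sqsubseteq_R\nu$ if some *weight function* $w:R\to[0,1]$ has marginals $\mu$ and $\nu$. The three relations differ in the set $\mathit{Steps}_M(p,a)$ of answers that a state $p$ of an LPTS $M$ may give to a label $a$.

1. *Strong.* The answers are the targets of the $a$-transitions of $p$. If $a\notin\alpha_M\cup\{\iota\}$, the only answer is $\delta_p$. This is the completion by self-loops used in [11].
2. *Strong probabilistic.* The answers are the convex combinations of the strong answers.
3. *Weak probabilistic.* The answers are the distributions of the final state under randomized, history-dependent schedulers that start in $p$ and stop with probability 1. The run must consist of $\iota$-transitions, together with exactly one $a$-transition if $a\in\alpha_M$.

**Definition 2 (Simulation [16]).** A relation $R\subseteq S_L\times S_M$ is a *simulation* if, whenever $sRp$ and $s\xrightarrow{a}\mu$, there is $\nu\in\mathit{Steps}_M(p,a)$ with $\mu\sqsubseteq_R\nu$. We write $s\trianglelefteq p$ if some simulation contains $(s,p)$, and $L\trianglelefteq M$ if $s_L^0\trianglelefteq s_M^0$.

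Throughout, $\trianglelefteq$ is any one of the three relations, and $\preceq$ always denotes strong simulation. A *linear set* is a projection of the solution set of a system of rational linear equations and non-strict inequalities.

**Lemma 1.** *The set $\mathit{Steps}_M(p,a)$ is a union of at most $|\tau_M|+1$ linear sets, whose descriptions can be computed in polynomial time.*

This is clear for the first two relations. For the third it is due to Hermanns and Turrini [10]. They show that $\nu$ is an answer exactly when a polynomial-size system of flow constraints, linear in $\nu$ and the flow variables, is feasible.

**Assumptions.** Fix $L_1$, $L_2$ and $P$. The letter $K$ always denotes an LPTS with alphabet $\alpha_1$.

**Definition 3 (Assumption).** An *assumption* is an LPTS $A$ whose alphabet is *admissible*, meaning that $\alpha_A\subseteq\alpha_2$ and $\alpha_2\cap\alpha_P\subseteq\alpha_1\cup\alpha_A$. It is *valid for $K$* if $L_2\trianglelefteq A$ and $K\parallel A\trianglelefteq P$. It is *normal* if $\alpha_A=\alpha_2$ and $L_2\preceq A$.

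Admissibility prevents an action that $P$ observes from vanishing from premise 1. "Valid" alone means valid for $L_1$. Let $k^*$ be the least number of states of a valid assumption, or $\infty$ if there is none. We put $\beta=2^{|S_1||S_P|}$.

The next lemma, proved in the Appendix, shows that neither a smaller alphabet nor a coarser relation in premise 2 can reduce the number of states.

**Lemma 2 (Normal Form).** *Let $A$ be an assumption with $L_2\trianglelefteq A$. There is a normal assumption $A'$ on the same states such that, for every $K$, if $K\parallel A\trianglelefteq P$ then $K\parallel A'\trianglelefteq P$.*

*Moreover, there is a strong simulation $R$ from $L_2$ to $A'$, containing the start pair, such that $A'$ has just one transition $u\xrightarrow{a}\nu_{t,u}$ for each $t=(s,a,\mu)\in\tau_2$ and each $u$ with $sRu$. It satisfies $\mu\sqsubseteq_R\nu_{t,u}$.*

**Theorem 1.** *The rule ASym is sound and complete for each of the three relations.*

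*Proof.* By Lemma 2 we may take $A$ normal. A strong simulation $R$ from $L_2$ to $A$ gives the strong simulation $\{((x,s),(x,u)):sRu\}$ from $L_1\parallel L_2$ to $L_1\parallel A$. Its composition with a simulation from $L_1\parallel A$ to $P$ is a simulation, because weight functions compose. For completeness take $A=L_2$. ∎

## 3 Counterexamples to Simulation

Following [11], an *execution mapping* from $C$ to $L$ is a map $M:S_C\to S_L$ that preserves the start state and carries transitions to transitions. That is, for each $c\xrightarrow{a}\mu_c$, the map $M$ is injective on $\mathit{Supp}(\mu_c)$ and sends $\mu_c$ to the target of an $a$-transition of $M(c)$.

**Definition 4 (Counterexample).** A *counterexample* to $L\trianglelefteq P$ is an LPTS $C$ over $\alpha_L$, with an execution mapping to $L$, such that $C\not\trianglelefteq P$.

An execution mapping is a strong simulation, so a counterexample does refute $L\trianglelefteq P$. The following extends the construction of [11].

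**Theorem 2.** *The relation $L\trianglelefteq P$ is decidable in polynomial time. If it fails, an acyclic counterexample can be found in polynomial time, and its unfolding is a tree counterexample.*

*Proof.* We use the usual fixed-point computation [2]. Start with $R_0=S_L\times S_P$. In step $i$, find a pair $(s_i,p_i)\in R_{i-1}$ and a transition $s_i\xrightarrow{a_i}\mu_i$ such that no $\nu\in\mathit{Steps}_P(p_i,a_i)$ has $\mu_i\sqsubseteq_{R_{i-1}}\nu$. Remove the pair to obtain $R_i$. By Lemma 1, each test amounts to polynomially many linear programs. When no pair can be removed, say after $\ell$ steps, $R_\ell$ is the greatest simulation.

Suppose the start pair has been removed. Let $C$ have the states $(s,j)$ with $s\in S_L$ and $0\le j\le\ell$, the start state $(s^0_L,\ell)$, and the transitions
$$(s_i,j)\xrightarrow{a_i}\mu_i\otimes\delta_{i-1}\qquad(1\le i\le j\le\ell).$$
The second coordinate decreases, so $C$ is acyclic. The first coordinate is an execution mapping.

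We show by induction on $j$ that $(s,j)\trianglelefteq p$ implies $(s,p)\in R_j$. Otherwise $(s,p)=(s_i,p_i)$ for some $i\le j$, and $p$ matches the displayed transition with some $\nu$. By induction for $i-1$, the weight function of this match gives $\mu_i\sqsubseteq_{R_{i-1}}\nu$, a contradiction.

Hence $C\not\trianglelefteq P$. Discarding unreachable states and unfolding do not affect this. ∎

The counterexample is determined by the list of removed pairs and their transitions. For strong simulation this list can be found much faster, using the decremental flow algorithm of [4]. Let $\|L\|$ be $|S_L|$ plus the sum of the support sizes of the transitions of $L$. The proof of the next theorem is in the Appendix.

**Theorem 3.** *Let $N=\|L\|\cdot\|P\|$, and suppose that each distribution in $L$ and $P$ has a common denominator of size $N^{O(1)}$. For every $\varepsilon>0$, one can decide $L\preceq P$ and compute the above list in deterministic time $O(N^{1+\varepsilon})$.*

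## 4 Computing Assumptions for a Fragment

For $X\subseteq S_1$, the *fragment* $L_1[X]$ is obtained from $L_1$ by deleting the transitions whose source is outside $X$. The states and the alphabet are unchanged. Deleting transitions on the left preserves simulation, so a valid assumption is valid for every fragment.

We describe two procedures. Given a fragment $K$, each returns either a normal assumption valid for $K$ or a counterexample to $K\parallel L_2\trianglelefteq P$.

**Quotient Assumptions.** Let $\Pi$ be a partition of $S_2$. The quotient $L_2/\Pi$ has the classes as its states. For each $s\xrightarrow{a}\mu$ it has an $a$-transition from $[s]$ to the image of $\mu$. It is a normal assumption.

The *type* of $s\in S_2$ is the set of pairs $(x,p)\in S_1\times S_P$ such that the state $(x,s)$ of $K\parallel L_2$ satisfies $(x,s)\trianglelefteq p$. Let $\Pi_K$ be the partition by type. It has at most $\beta$ classes.

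**Lemma 3.** *If $K\parallel L_2\trianglelefteq P$ and $\Pi$ refines $\Pi_K$, then $L_2/\Pi$ is valid for $K$.*

*Proof.* Relate $(x,[s])$ to $p$ when $(x,s)\trianglelefteq p$. This does not depend on the representative $s$, and the start states are related. Each transition of $(x,[s])$ is the image, under $(y,t)\mapsto(y,[t])$, of a transition of $(x,s')$ for some $s'\in[s]$. Since $(x,s')\trianglelefteq p$, that transition is matched by an answer of $p$. The image of its weight function matches the original transition with the same answer. ∎

The procedure $\mathit{Quot}(K)$ computes the greatest simulation from $K\parallel L_2$ to $P$. If conformance fails, it returns a counterexample. Otherwise it returns $L_2/\Pi$, with $\Pi$ chosen as follows.

- If $|S_2|>|S_1|$, or if this is the first call, then $\Pi=\Pi_K$.
- Otherwise $\Pi$ is the coarsest common refinement of $\Pi_K$ and the partition of the previous call.

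In either case $\Pi$ has at most $\min\{|S_2|,\beta\}$ classes.

**Minimum Assumptions.** A smallest assumption need not be a quotient, since a state of $L_2$ can be represented by a random mixture of states of $A$. This was observed in [12]. The probabilities of $A$ are therefore unknowns, but they enter the premises only linearly.

**Lemma 4.** *Let $K$ be a fragment and $k\le\min\{|S_2|,\beta\}$. Consider the problem of whether some assumption with at most $k$ states is valid for $K$.*

*(a) The problem is in NP, and a normal solution can be found in polynomial time with an NP oracle.*

*(b) Without an oracle, the same can be done in time $f(L_1,P)$ times a fixed polynomial in the input length, for a computable function $f$.*

*Proof.* (a) Adding isolated states if necessary, we may look for $A$ in the form of Lemma 2, with states $[k]=\{1,\dots,k\}$ and start state 1. Guess $R\subseteq S_2\times[k]$ and $Q\subseteq(S_1\times[k])\times S_P$, each containing its start pair.

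The relation $R$ fixes the sources and labels of the transitions of $K\parallel A$. Their targets have the forms
$$\mu_1\otimes\delta_u,\qquad\delta_x\otimes\nu_{t,u},\qquad\mu_1\otimes\nu_{t,u},$$
where $\mu_1$ is a known distribution of $K$. So they are linear in the unknowns $\nu_{t,u}$. For each such transition, with label $a$, and each $p$ that $Q$ relates to its source, guess one of the linear sets that make up $\mathit{Steps}_P(p,a)$.

It remains to require that $\mu\sqsubseteq_R\nu_{t,u}$ for all $t=(s,a,\mu)$ and $sRu$, and that each target is $\sqsubseteq_Q$-related to a member of its guessed set. With the weight functions as further unknowns, this is a linear system of polynomial size. If it is feasible, a rational solution can be computed in polynomial time. An NP oracle lets us fix the guesses one bit at a time.

(b) Enumerate the relations $Q$ that contain the start pair and under which all moves of $K$ alone are matched. Their number is bounded in terms of $L_1$ and $P$.

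Call a candidate transition $u\xrightarrow{a}\nu$ *safe* if, whenever $(x,u)\,Q\,p$, each transition that it induces at $(x,u)$ is matched by $p$ under $Q$. This imposes at most $|S_P|(|\tau_1|+|S_1|)$ conditions on $\nu$. So for fixed $u$ and $a$, the safe $\nu$ form a union of linear sets whose number is bounded in terms of $L_1$ and $P$.

Run the fixed-point computation of Theorem 2 on $S_2\times[k]$, with the safe distributions as answers. If $(s_2^0,1)$ survives, the answers used form a normal assumption, and $Q$ witnesses premise 1. Conversely, if $Q$ witnesses premise 1 for a normal $A$, then all transitions of $A$ are safe, so $(s_2^0,1)$ survives. ∎

The procedure $\mathit{Min}(K)$ applies Lemma 4 for $k=1,2,\dots,\min\{|S_2|-1,\beta\}$ and returns the first assumption found. If there is none, it checks $K\parallel L_2\trianglelefteq P$ and returns either a counterexample or $L_2$ itself. By Lemma 3, $L_2$ is returned only when $|S_2|\le\beta$. Thus any assumption that $\mathit{Min}$ returns is a smallest one valid for $K$, and it has at most $\min\{|S_2|,\beta\}$ states.

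The gain over quotients can be exponential (proof in the Appendix).

**Lemma 5.** *For every $k$ there is an instance with $k^*\le k$ and $|S_2|=2^k-1$ in which no proper quotient of $L_2$ is valid.*

On these instances the algorithm of [11] must end with $A=L_2$.

## 5 Assume-Guarantee Refinement

Algorithm 1 maintains a set $X$ of explored states of $L_1$ and computes an assumption for the fragment $L_1[X]$. If the assumption fails for $L_1$, the counterexample shows where to explore next. A state of $L_1$ *occurs* in a counterexample if it is the first coordinate of a state in the image of the execution mapping.

**Algorithm 1.** Checks $L_1\parallel L_2\trianglelefteq P$, using either $\mathit{Min}$ or $\mathit{Quot}$ throughout.

```
1: X ← { start state of L1 }
2: loop
3:     call the procedure on K = L1[X]
4:     if it returns a counterexample C then return C
5:     let A be the assumption it returns
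6:     if L1 ∥ A ⊴ P then return A
7:     obtain a counterexample C to L1 ∥ A ⊴ P
8:     add to X every state of L1 that occurs in C
```

As in [11], a *refinement* is the replacement of a rejected assumption by a new one.

**Theorem 4 (Correctness, Termination and Minimality).** *For each of the three relations, Algorithm 1 terminates. It returns a valid assumption if $L_1\parallel L_2\trianglelefteq P$, and a counterexample to this relation otherwise. Every assumption it checks has at most $\min\{|S_2|,2^{|S_1||S_P|}\}$ states. Furthermore:*

1. *With $\mathit{Min}$, it makes at most $|S_1|-1$ refinements. Every assumption it checks has at most $k^*$ states, and a returned assumption has exactly $k^*$. It runs in polynomial time with an NP oracle, and in time $f(L_1,P)$ times a fixed polynomial without one.*
2. *With $\mathit{Quot}$, it makes at most $\min\{|S_1|,|S_2|\}-1$ refinements and runs in polynomial time.*

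*Proof.* *Correctness.* An assumption returned in line 6 satisfies both premises, so conformance holds by Theorem 1. A counterexample returned in line 4 has an execution mapping to $K\parallel L_2$. This is also an execution mapping to $L_1\parallel L_2$, so the counterexample is real. The bound on the size of the assumptions was shown in Section 4.

*Termination.* Let $C$ be the counterexample of line 7, and let $X'$ be the value of $X$ after line 8. Every transition of $L_1$ that $C$ uses has its source in $X'$. Hence $C$ is a counterexample to $L_1[X']\parallel A\trianglelefteq P$. As $A$ is valid for $L_1[X]$, we get $X'\ne X$. So at most $|S_1|$ assumptions are checked, and there are at most $|S_1|-1$ refinements.

Suppose that $\mathit{Quot}$ is used and $|S_2|\le|S_1|$. Then each partition refines the previous one. It does so strictly, because the new quotient is valid for $L_1[X']$ and the old one is not. This allows at most $|S_2|-1$ refinements.

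*Minimality.* A valid assumption is valid for every fragment, so $\mathit{Min}$ never returns more than $k^*$ states. The final assumption is valid, so it has at least $k^*$ states.

The running times follow from Theorem 2, Lemma 4 and the bound on the number of iterations. ∎

The two versions pay differently for their guarantees. $\mathit{Quot}$ composes $L_2$ with the explored fragment, which in the worst case is all of $L_1$. $\mathit{Min}$ solves an NP search problem. In return, whenever $k^*<|S_2|$ it never composes $L_2$ with anything, and no composition in the run has more than $k^*|S_1|$ states.

**Reasoning with $n\ge2$ Components.** The rule ASym-N of [11] derives $L_1\parallel\dots\parallel L_n\trianglelefteq P$ from the premises
$$L_1\parallel A_1\trianglelefteq P,\qquad L_i\parallel A_i\preceq A_{i-1}\ \ (1<i<n),\qquad L_n\preceq A_{n-1},$$
where $A_i$ has alphabet $\alpha_{i+1}\cup\dots\cup\alpha_n$. In [11] it is handled by nested refinement loops. A single loop suffices.

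**Corollary 1.** *After at most $\sum_{i<n}(|S_i|-1)$ refinements, one obtains either a real counterexample or assumptions that satisfy these premises with the least total number of states.*

*Proof.* Keep a fragment $K_i$ of $L_i$ for each $i<n$. If $K_1\parallel\dots\parallel K_{n-1}\parallel L_n\not\trianglelefteq P$, return a counterexample. Otherwise the premises for the fragments have the solution $A_i=K_{i+1}\parallel\dots\parallel K_{n-1}\parallel L_n$. We find a smallest solution by trying sizes in order of increasing total.

For given sizes, existence is decidable. For $i=n-1$ down to 1, we may keep in $A_i$ at most one transition for each of its states and each transition on the left of premise $i+1$. This bounds the number of transitions. After guessing their sources and labels and the simulations, the constraints are linear as in Lemma 4, since every product has a known factor.

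Now check the premises with the full components. If premise $i$ fails, then $i<n$, and its counterexample contains an unexplored state of $L_i$. Enlarge $K_i$ and repeat. The bound and minimality follow as in Theorem 4. ∎

## 6 Lower Bounds

In the examples of this section, $P$ has alphabet $\alpha_1\cup\alpha_2$, no silent transitions, and a state $\top$. A state of $P$ *forbids* $a$ if it has no $a$-transition. Whenever nothing is said about a state of $P$ and an action, there is a single Dirac transition to $\top$. Thus $\top$ simulates everything. The simulations we exhibit are strong, and our refutations allow convex combinations, so all the results hold for all three relations.

We repeatedly use one observation. If $A$ is normal and $s_2^0\xrightarrow{a}s$, then the start state of $A$ has an $a$-transition all of whose successors enable every action that $s$ enables.

**Number of Refinements.** A *strategy* is a deterministic procedure, of unlimited computing power, that knows $L_2$, $P$, $S_1$, $\alpha_1$ and the transitions leaving $s_1^0$. It submits assumptions satisfying premise 2. When premise 1 fails, it receives a counterexample chosen by an adversary. It also learns the transitions leaving every state of $L_1$ that occurs in the counterexample. If conformance holds, it must eventually submit a valid assumption.

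Algorithm 1 and the algorithm of [11] are strategies. So is submitting $L_2$ at once, and therefore any lower bound must take the size of the assumptions into account.

**Theorem 5.** *(a) There are a fixed $L_2$ with three states and a fixed $P$ with four states such that the following holds for all $m\ge1$. Every strategy that submits only assumptions smaller than $L_2$ makes at least $|S_1|-1$ refinements on some $L_1$ with $|S_1|=m+1$ and $k^*=2$.*

*(b) Let $m,n\ge1$ and $k\ge3$. Every strategy that submits only assumptions with at most $k$ states makes at least $\min\{|S_1|,|S_2|-k\}-1$ refinements on some instance with $|S_1|=m+1$, $|S_2|=n+1$ and $k^*\le3$.*

*Proof.* We prove (a), which is in the spirit of the non-convergence result of [12]. Part (b) is proved in the Appendix.

The component $L_2$ has states $r,s,z$, start state $r$, alphabet $\{a,g,b,c\}$, and transitions
$$r\xrightarrow{a}z,\qquad r\xrightarrow{g}s,\qquad s\xrightarrow{b}s,\qquad s\xrightarrow{c}s.$$
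The specification has states $p_0,p_1,q,\top$ and start state $p_0$. The state $p_0$ forbids $c$, the state $q$ forbids $g$ and $b$, and
$$p_0\xrightarrow{e}p_1,\qquad p_1\xrightarrow{a}\tfrac14\delta_\top+\tfrac34\delta_q.$$
The component $L_1$ has alphabet $\{e,a,g,b\}$, start state $x_0$, and transitions $x_0\xrightarrow{e}x_i$ for $1\le i\le m$. Each $x_i$ hides a *test* $(d,\eta)$, with $d\in\{g,b\}$ and $0<\eta<1$, which gives it the transitions
$$x_i\xrightarrow{a}\eta\,\delta_{x_i}+(1-\eta)\delta_{x_0},\qquad x_i\xrightarrow{d}x_0.$$
A number $\lambda\in[0,1]$ *passes* $(g,\eta)$ if $\eta\lambda\le\frac14$. It passes $(b,\eta)$ if $\eta(1-\lambda)\le\frac14$.

Suppose that a rational $\lambda$ passes all the tests. Consider the assumption with start state $u$ and transitions
$$u\xrightarrow{a}\lambda\delta_u+(1-\lambda)\delta_{u'},\qquad u\xrightarrow{g}u',\qquad u'\xrightarrow{b}u',\qquad u'\xrightarrow{c}u'.$$
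It simulates $L_2$: relate $r$ to $u$, $s$ to $u'$, and $z$ to both. For premise 1, relate $(x_0,u)$ to $p_0$, each $(x_i,u)$ to $p_1$, every state that enables neither $g$ nor $b$ to $q$, and everything to $\top$. After the $a$-transition of $(x_i,u)$, the states that enable $g$ or $b$ have mass $\eta\lambda$ or $\eta(1-\lambda)$, according to the test. This is at most $\frac14$, so the assumption is valid.

The adversary fixes the tests one at a time. It maintains an interval $J\subseteq[\frac14,\frac34]$ of positive length whose points pass all the tests fixed so far. Let $A$ be submitted, let $A'$ be its normal form, and let $u$ be the start state. By Lemma 2, a part of $L_1$ that refutes $A'$ also refutes $A$. By Theorem 2, it then yields a counterexample involving only that part.

The state $u$ enables $a$ and $g$, and some state $u'$ enables $b$ and $c$. If $u$ enables $c$, then $x_0$ alone refutes $A'$, and no test is revealed. In particular, no one-state assumption is valid.

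Otherwise the states of $A'$ are exactly $u$ and $u'$. Take a transition $u\xrightarrow{a}\nu$ and put $\lambda=\nu(u)$. Choose a rational $\theta\ne\lambda$ in the interior of $J$, and give the next state $x_i$ a test as follows.

- If $\lambda>\theta$, use $(g,\frac1{4\theta})$ and replace $J$ by $J\cap[0,\theta]$.
- If $\lambda<\theta$, use $(b,\frac1{4(1-\theta)})$ and replace $J$ by $J\cap[\theta,1]$.

In both cases $\lambda$ fails the test. So after $e$ and $a$, more than $\frac14$ of the mass lies on states that $q$ cannot simulate. Thus $x_0$ and $x_i$ alone refute $A'$, and only the test of $x_i$ is revealed.

The adversary rejects every submission until all $m$ tests are fixed. A test that is never fixed can be given $\eta=\frac14$, which excludes nothing. Since $J$ always contains a rational, $k^*=2$, and so each rejection forces a refinement. ∎

Part (a) shows that the bound in Theorem 4(1) is exactly optimal, and that no bound in terms of $L_2$ and $P$ is compatible with minimality. Part (b) shows that, when $L_2$ is large, allowing assumptions far larger than $k^*$ does not help.

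**Size of Assumptions.** The exponent in the size bound of Theorem 4 is asymptotically optimal (proof in the Appendix).

**Lemma 6.** *For all $m,n\ge1$ there is an instance with $|S_1|=m+4$, $|S_P|=n+5$ and $2^{mn}\le k^*<\infty$.*

The other term of that bound, $|S_2|$, cannot be lowered in polynomial time even when very small assumptions exist, unless $\mathsf P=\mathsf{NP}$.

**Theorem 6.** *For every $\varepsilon>0$, it is NP-hard to distinguish instances with $k^*\le|S_2|^\varepsilon$ from instances with $k^*=|S_2|$. This holds even when $|S_1|=1$.*

*Proof.* Fix an integer $D\ge3/\varepsilon$. Let $\mathcal E$ be a family of nonempty subsets of a set $U$, and let $1\le h\le|U|$. It is NP-hard to distinguish the case where some $h$ elements meet every set in $\mathcal E$ from the case where no set of at most $Dh$ elements does. This is the constant-factor hardness of set cover [3], stated for hitting sets.

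Choose a prime $q$ with $|U|\le q\le2|U|$, and regard $U$ as a subset of $\mathbb F_q$. Let $V$ be the set of polynomials over $\mathbb F_q$ of degree at most $D$. Distinct members of $V$ agree on at most $D$ points.

The component $L_2$ has start state $r$ and, for each $v\in V$, the transitions
$$r\xrightarrow{a_v}s_v,\qquad s_v\xrightarrow{b_v}s_v.$$
So $|S_2|=q^{D+1}+1$. The component $L_1$ has one state, with a loop on a private action $c_E$ for each $E\in\mathcal E$. We identify the states of $L_1\parallel A$ with those of $A$.

The specification has start state $p_0$, states $p_i$ and $p_{i,y}$ for $i\in U$ and $y\in\mathbb F_q$, and the state $\top$. Its transitions are as follows.

- The state $p_0$ forbids every $b_v$, and $p_0\xrightarrow{c_E}p_i$ for each $i\in E$.
- For each $v$, we have $p_i\xrightarrow{a_v}\frac1h\delta_{p_{i,v(i)}}+(1-\frac1h)\delta_\top$.
- The state $p_{i,y}$ forbids $b_w$ whenever $w(i)\ne y$.

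Relating $r$ to $p_0$ and all $p_i$, each $s_v$ to all $p_{i,v(i)}$, and everything to $\top$ shows that conformance holds. Hence $k^*\le|S_2|$.

*Suppose that $I$ is a hitting set of size $h$.* Let $A$ have start state $u_0$, states $u_{i,y}$ for $i\in I$ and $y\in\mathbb F_q$, and transitions
$$u_0\xrightarrow{a_v}\frac1h\sum_{i\in I}\delta_{u_{i,v(i)}},\qquad u_{i,w(i)}\xrightarrow{b_w}u_{i,w(i)}.$$
Relating $r$ to $u_0$, and $s_v$ to each $u_{i,v(i)}$, gives $L_2\preceq A$. For premise 1, relate $u_0$ to $p_0$ and to each $p_i$ with $i\in I$, relate $u_{i,y}$ to $p_{i,y}$, and relate everything to $\top$. The state $p_0$ answers $c_E$ by moving to some $p_i$ with $i\in E\cap I$. Therefore $k^*\le q^2+1\le q^3\le|S_2|^\varepsilon$.

*Suppose that every hitting set has more than $Dh$ elements.* Let $A$ be valid, with start state $u_0$. By Lemma 2 we may take it normal. Put $I=\{i\in U:u_0\trianglelefteq p_i\}$. The state $p_0$ must answer the $c_E$-loop at $u_0$, so $I$ meets every $E$. Hence $|I|>Dh$.

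Fix $v$, and take a transition $u_0\xrightarrow{a_v}\nu$ all of whose successors enable $b_v$. For $i\in I$, let $B_i$ be the set of states that enable no $b_w$ with $w(i)\ne v(i)$. The answer of $p_i$ puts mass $1/h$ on $p_{i,v(i)}$, which simulates only states in $B_i$. So $\nu(B_i)\ge1/h$, and
$$\sum_{i\in I}\nu(B_i)>D.$$
Some $u_v\in\mathit{Supp}(\nu)$ therefore lies in more than $D$ of the sets $B_i$. If $u_v$ enables $b_w$, then $w$ agrees with $v$ on more than $D$ points, and so $w=v$.

Thus $u_v$ enables $b_v$ and no other $b_w$. The states $u_v$ are pairwise distinct. They also differ from $u_0$, which enables no $b_w$. Hence $A$ has at least $|V|+1=|S_2|$ states. ∎

Together with Lemma 4(a), this shows that deciding whether $k^*\le k$ is NP-complete. Validity can be checked in polynomial time. So, unless $\mathsf P=\mathsf{NP}$, no polynomial-time algorithm can guarantee a valid assumption with even one state fewer than $L_2$ on the instances with $k^*\le|S_2|^\varepsilon$.

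## 7 Conclusion and Future Work

Assume-guarantee checking of simulation between LPTSes can be made to terminate with a minimum assumption, within a number of refinements that is optimal and independent of the abstracted component. If minimality is dropped, it can be done in polynomial time with at most $\min\{|S_1|,|S_2|\}-1$ refinements. The lower bounds show that this choice is forced.

Our results concern worst-case guarantees, and we have not implemented the algorithms. They do not cover weak simulation with deterministic schedulers, which we do not know how to decide. Circular rules that multiply the probabilities of two unknown assumptions also fall outside our method, since their constraints are not linear.

## A Proof of Lemma 2

Let $R$ be a simulation from $L_2$ to $A$ that contains the start pair. For $t=(s,a,\mu)\in\tau_2$ and $sRu$, choose $\nu_{t,u}\in\mathit{Steps}_A(u,a)$ with $\mu\sqsubseteq_R\nu_{t,u}$. By Lemma 1 it can be chosen rational. Let $A'$ have the states and start state of $A$, the alphabet $\alpha_2$, and the transitions $u\xrightarrow{a}\nu_{t,u}$. Then $R$ is a strong simulation from $L_2$ to $A'$.

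Let $Q$ be a simulation from $K\parallel A$ to $P$. We show that it is also one from $K\parallel A'$ to $P$. Let $(x,u)\,Q\,p$, and let $(x,u)\xrightarrow{a}\rho$ be a transition of $K\parallel A'$.

If $K$ moves alone, this is also a transition of $K\parallel A$. Otherwise $\rho=\mu_1\otimes\nu$ with $\nu\in\mathit{Steps}_A(u,a)$. Here $x\xrightarrow{a}\mu_1$ if $a\in\alpha_1$, and $\mu_1=\delta_x$ if not. Call $a$ *dropped* if $a\in\alpha_2\setminus(\alpha_1\cup\alpha_A)$. By admissibility, a dropped label is not in $\alpha_P$.

*Strong and strong probabilistic simulation.* There are three cases.

- If $a$ is dropped, then $\rho=\delta_{(x,u)}$, and $\delta_p$ matches it.
- If $a\in\alpha_1\setminus\alpha_A$, then $\nu=\delta_u$, and the transition belongs to $K\parallel A$.
- If $a\in\alpha_A\cup\{\iota\}$, then $\rho$ is the target of an $a$-transition of $(x,u)$ in $K\parallel A$ or, for the probabilistic relation, a convex combination of such targets. The same combination of answers and weight functions matches $\rho$.

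*Weak probabilistic simulation.* The following scheduler of $K\parallel A$ leads from $(x,u)$ to $\rho$. It runs the scheduler of $A$ that yields $\nu$, ignoring the state of $K$. If $a\in\alpha_1$, then $K$ takes $x\xrightarrow{a}\mu_1$ together with the $a$-transition of $A$, or alone at the start if $a\notin\alpha_A$. If $a$ is $\iota$ or is dropped, the run has only $\iota$-transitions. Otherwise it has exactly one $a$-transition in addition.

Run $P$ alongside, starting from $p$. Whenever the scheduler chooses a transition, let $P$ execute the answer that $Q$ provides. Then draw the successor in $K\parallel A$ from the weight function, conditioned on the state that $P$ has reached. This preserves the law of the run of $K\parallel A$, and it keeps the two current states related by $Q$.

With probability 1 there are finitely many answers, each of finite length. Together they contain exactly one $a$-transition if $a\in\alpha_P$, and all their other transitions are silent. Conditioning the choices of $P$ on its own history gives a randomized scheduler with the same law of runs. Its final distribution $\nu'$ lies in $\mathit{Steps}_P(p,a)$, and the joint law of the two final states shows that $\rho\sqsubseteq_Q\nu'$. ∎

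## B Proof of Theorem 3

We use the following case of the main theorem of [4]. Consider a network with $e$ edges whose integer capacities and demands are polynomially bounded in $e$. A deterministic algorithm reports, after each edge deletion, whether a feasible flow exists, in total time $e^{1+o(1)}$.

As in [18], we keep one network for each transition $t=(s,a,\mu)$ of $L$, each state $p$, and each strong answer $\nu\in\mathit{Steps}_P(p,a)$. Let $d=N^{O(1)}$ be a common denominator of $\mu$ and $\nu$. The network has supplies $d\mu$, demands $d\nu$, and an edge of capacity $d$ for each pair in $\mathit{Supp}(\mu)\times\mathit{Supp}(\nu)$ that lies in the current relation $R$. It is feasible exactly when $\mu\sqsubseteq_R\nu$. Initially the networks have $O(N)$ edges in total.

For each $(t,p)$, count the feasible networks. When a count is zero, queue the pair $(s,p)$ with $t$ as its reason. Take pairs from the queue one at a time, skipping those already removed. Removing a pair deletes its edge from every feasible network that contains it. This carries out the computation of Theorem 2, with $O(N)$ bookkeeping operations outside the flow algorithms.

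Consider a network with $e$ initial edges. If $e\le N^{\varepsilon/3}$, recompute a maximum flow in time $O(e^3)$ after each deletion. The total cost is $O(e^4)=O(eN^\varepsilon)$. Otherwise $d=e^{O(1)}$, and [4] gives total cost $e^{1+o(1)}=O(eN^\varepsilon)$. Summing over the networks gives $O(N^{1+\varepsilon})$. ∎

## C Proof of Lemma 5

Let $L_1$ have one state, an empty alphabet and no transitions. Below, $T$ and $U$ range over the nonempty subsets of $[k]$.

The component $L_2$ has states $s_T$, start state $s_{\{1\}}$, and exactly the transitions $s_U\xrightarrow{a_T}s_T$ and $s_T\xrightarrow{b_T}s_T$.

The specification has states $p_1,\dots,p_k$ and start state $p_1$. Let $\pi_T$ be uniform on $\{p_i:i\in T\}$. The transitions of $P$ are exactly $p_i\xrightarrow{a_T}\pi_T$ for all $i$, and $p_i\xrightarrow{b_T}\pi_T$ for $i\in T$.

The relation $\{(s_T,p_i):i\in T\}$ is a strong simulation. So $P$ is itself a valid assumption, and $k^*\le k$.

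Now take a valid quotient. Its start state has a Dirac $a_T$-transition to $[s_T]$, and the only answer is $\pi_T$. Hence $[s_T]\trianglelefteq p_i$ for every $i\in T$. If $s_U\in[s_T]$, then this class enables $b_U$, so every $i\in T$ lies in $U$. By symmetry $T=U$. ∎

## D Proof of Theorem 5(b)

Let $L_2$ have start state $r$ and transitions $r\xrightarrow{a_v}s_v$ and $s_v\xrightarrow{b_v}s_v$ for $v\in[n]$.

The alphabet of $L_1$ consists of $e$ and an action $c_{vw}$ for each pair $v\ne w$. Its start state $x_0$ has transitions $x_0\xrightarrow{e}x_i$ for $1\le i\le m$. Each $x_i$ has either no transition or a single transition $x_i\xrightarrow{c_{vw}}x_0$. In the latter case we say that it *carries the edge* $vw$.

The specification follows the conventions of Section 6. It has start state $p_0$ and transitions
$$p_0\xrightarrow{e}p_0,\qquad p_0\xrightarrow{c_{vw}}p_{vw},\qquad p_{vw}\xrightarrow{a_v}q_w,$$
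and $q_w$ forbids $b_w$.

Suppose that the carried edges form a forest, and two-color it properly. Take the assumption with a start state and one state for each color. On $a_v$ the start state moves to the color of $v$, and that color has a $b_v$-loop. This assumption simulates $L_2$. The only traces that the deterministic $P$ excludes have a prefix in $e^*c_{vw}a_vb_w$. None of these occurs, because the ends of each carried edge have different colors. So $k^*\le3$.

Suppose that $j<\min\{m,n-k\}$ edges have been revealed and that they form a forest. The forest has $n-j>k$ components. Take the normal form of the submitted assumption. For each $v$, choose an $a_v$-successor $u_v$ of its start state that enables $b_v$. Since there are at most $k$ states, some $v$ and $w$ in different components have $u_v=u_w$.

Let $x_{j+1}$ carry the edge $vw$. The edges still form a forest. The trace $e\,c_{vw}\,a_v\,b_w$ refutes the normal form using only $x_0$ and $x_{j+1}$. By Lemma 2 and Theorem 2, the submitted assumption has a counterexample in which only these states occur.

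The adversary thus rejects at least $\min\{m,n-k\}=\min\{|S_1|,|S_2|-k\}-1$ assumptions. It gives the remaining states $x_i$ no transitions. ∎

## E Proof of Lemma 6

Let $Z=[m]\times[n]$. Choose distinct rationals $t_z\in(0,1)$ for $z\in Z$, and let
$$\gamma_z=\bigl(t_z^2,\ 2t_z(1-t_z),\ (1-t_z)^2\bigr).$$
These are distributions on $\{1,2,3\}$ that lie on a parabola. So none of them is a convex combination of the others.

The component $L_2$ has start state $r$ and, for each $T\subseteq Z$, the transitions $r\xrightarrow{a_T}s_T$ and $s_T\xrightarrow{b_z}s_T$ for $z\notin T$. Both $L_1$ and $P$ have the alphabet $\alpha_2\cup\{d_0,d_1,d_2,d_3\}$.

The states of $L_1$ are $x_0,\dots,x_m,y_1,y_2,y_3$, with start state $x_0$. The states of $P$ are $p_0,\dots,p_n,q_1,q_2,q_3,\top$, with start state $p_0$. For every $T$ and every $z=(i,j)\in T$ there are transitions
$$x_0\xrightarrow{a_T}\tfrac12\delta_{x_i}+\tfrac12\sum_l\gamma_z(l)\,\delta_{y_l},\qquad p_0\xrightarrow{a_T}\tfrac12\delta_{p_j}+\tfrac12\sum_l\gamma_z(l)\,\delta_{q_l}.$$
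The only other transitions are the following, for $i\in[m]$, $j\in[n]$ and $l\in\{1,2,3\}$.

- The state $x_i$ loops on $d_0$ and on every $b_{(i,j')}$. The state $y_l$ loops on $d_l$.
- The state $p_j$ moves to $\top$ on $d_0$ and on every $b_{(i',j')}$ with $j'\ne j$. The state $q_l$ moves to $\top$ on $d_l$.
- The state $\top$ loops on every action.

Relate $(x_0,r)$ to $p_0$, $(x_i,s_T)$ to $p_j$ for $(i,j)\in T$, $(y_l,s_T)$ to $q_l$, and everything to $\top$. This is a strong simulation, so $k^*<\infty$.

Let $A$ be a valid normal assumption with start state $u_0$. For each $T$, take $u_0\xrightarrow{a_T}\nu_T$ whose successors enable every $b_z$ with $z\notin T$, and pick $u_T\in\mathit{Supp}(\nu_T)$.

Let $z=(i,j)\in T$, and compose this transition with the $a_T$-transition of $x_0$ that belongs to $z$. The result is matched by a convex combination of the $a_T$-transitions of $p_0$. In this match, a state $(y_l,u)$ can be paired only with $q_l$, since it enables $d_l$. Hence the corresponding combination of the vectors $\gamma_{z'}$ equals $\gamma_z$, and only the transition belonging to $z$ is used.

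The state $(x_i,u_T)$ enables $d_0$, so it is paired with $p_j$. Therefore $u_T$ does not enable $b_z$.

So $u_T$ enables $b_z$ exactly when $z\notin T$, and the $2^{mn}$ states $u_T$ are distinct. By Lemma 2, $k^*\ge2^{mn}$. ∎
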